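\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\def\prg#1{\medskip\noindent{\bf #1}}
\def\vt{\vartheta}\def\ve{\varepsilon}\def\vp{\varphi}
\def\a{\alpha}\def\b{\beta}\def\om{\omega}\def\G{\Gamma}
\def\cV{{\cal V}}\def\cA{{\cal A}}\def\cE{{\cal E}}\def\cK{{\cal K}}
\def\cT{{\cal T}}\def\cN{{\cal N}}\def\cU{{\cal U}}
\def\sA{{\sf A}}\def\sB{{\sf B}}\def\sN{{\sf N}}\def\sM{{\sf M}}\def\sU{{\sf U}}
\def\fp{\mathfrak p}\def\tr{\operatorname{tr}}\def\hk{\lrcorner\,}
\def\la{\langle}\def\ra{\rangle}\def\tp{^{\sf T}}

\title{\bf The Initial Value Problem of\\ Quadratic Poincar\'e Gauge Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the general quadratic Lagrangian of Poincar\'e gauge theory,
with even and odd parity terms, and assume that none of its critical
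parameters vanishes. Its vacuum initial value problem is shown to be well
posed, with Lipschitz dependence on the data, if and only if the twelve
quadratic couplings obey five explicit algebraic relations. When they hold,
the theory is strongly hyperbolic and causal. When one of them fails, there
are exact homogeneous solutions on which perturbations of wave number $n$
grow like $\exp(\rho\,n^{1/3}t)$, and no finite loss of derivatives restores
Lipschitz dependence. In this sense the generic quadratic theory is ill
posed, although all its waves travel on the light cone.
\end{abstract}

\noindent
Gauging the Poincar\'e group fixes the geometry of spacetime, but it leaves
much freedom in the Lagrangian. The most general quadratic Lagrangian of
Poincar\'e gauge theory (PG) \cite{BaH} is displayed by Blagojevi\'c and Hehl
in \cite{BH}, Eq.~(5.13), where the selection of acceptable couplings is left
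as an open task. One of the first things to ask of a candidate is that its
initial value problem be well posed.

Dimakis \cite{Dim} studied this question for the parity even theory and found
\emph{sufficient} conditions on the couplings, see \cite{BH}, Sec.~5.4. Later
work concentrated on degenerate Lagrangians. Hecht, Lemke, and Wallner
\cite{HLW} discussed their tachyonic solutions, Hecht, Nester, and Zhytnikov
\cite{HNZ} found well-posed models with spin-0 torsion, and Yo and Nester
\cite{YN} uncovered nonlinear constraint effects; see also \cite{JT}. For the
parity violating theory, Karananas \cite{Kar} and Blagojevi\'c and
Cvetkovi\'c \cite{BC} determined the particle spectrum, and the latter
authors also the critical parameters. As far as we know, \emph{necessary}
conditions for well-posedness have not been given for the nondegenerate
theory, nor sufficient ones that include its parity odd terms.

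Here we supply both, and they coincide. For parity even Lagrangians, our
existence statement overlaps with that of Dimakis, and we claim no priority
for it. The main new point is the converse. It does not follow from the
principal symbol alone. Metric theories with higher derivatives, for
instance, are generically only weakly hyperbolic \cite{TAB}, and yet
quadratic metric gravity has a well-posed formulation \cite{Noa,FHK}. In PG,
too, the leading obstruction turns out to vanish identically. We will find
the instability at the next order.

\section{The quadratic Lagrangian and its critical parameters}

The signature is $(-+++)$, and vectors are identified with covectors. We
collect the orthonormal coframe and the Lorentz connection into a 1-form
$\Phi=(\vt^\a,\G^{\a\b})$ with values in the Poincar\'e algebra $\fp$. The
field strength is $F=d\Phi+\frac12[\Phi,\Phi]=(T^\a,R^{\a\b})$.

For the torsion, we use
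$T\cdot T=\frac12T_{\b\gamma}{}^\a T^{\b\gamma}{}_\a$,
$\cV=e_\a\hk T^\a$, and $\cA={}^\star(\vt_\a\wedge T^\a)$. For the curvature,
we form a doublet from the Ricci tensors of $R^{\a\b}$ and of its dual on the
Lorentz indices. The symmetric tracefree part, the antisymmetric part, and
the trace of this doublet are called ${\bf R}_S$, ${\bf R}_A$, and ${\bf r}$.
With $\eta$ as the volume form, the Lagrangian reads
\begin{align}
V&=\bigl(a_0R+b_0X-\Lambda+\tfrac12\la F,F\ra\bigr)\,\eta\,,\label{V}\\
\la F,F\ra&=a_1\bigl(T\cdot T-\cV^2+\tfrac12\cA^2\bigr)
   +(\cV,\cA)\,C_T\,(\cV,\cA)\tp\nonumber\\
 &\quad+{\bf R}_S\tp B_2{\bf R}_S+\tfrac12{\bf R}_A\tp B_1{\bf R}_A
   +\tfrac1{12}{\bf r}\tp B_0{\bf r}\,.\label{form}
\end{align}
Here $R$ and $X$ are the curvature scalar and pseudoscalar, tensor indices
are fully contracted, and
\begin{gather*}
C_T=\frac16\begin{pmatrix}2(2a_1+a_2)&-2\sigma\\-2\sigma&-(a_1+2a_3)\end{pmatrix},\\
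B_2=\begin{pmatrix}w_4&\mu_2\\\mu_2&-w_2\end{pmatrix},\qquad
B_1=\begin{pmatrix}w_5&\mu_4\\\mu_4&-w_5\end{pmatrix},\qquad
B_0=\begin{pmatrix}w_6&\mu_3\\\mu_3&-w_3\end{pmatrix}.
\end{gather*}
The $a_I$ and $w_I$ multiply the squares of the irreducible pieces of torsion
and curvature, whereas $\sigma$ and the $\mu_I$ are parity odd. Up to the
normalization and sign of individual constants, (\ref{V}) is Eq.~(5.13) of
\cite{BH}. The symmetric bilinear form belonging to (\ref{form}) is also
written as $\la\;,\;\ra$.

For a symmetric $2\times2$ matrix, let $B^\sharp=(\tr B){\bf 1}-B$. This is
$B$ conjugated by a rotation through $90^\circ$. We put
\begin{equation}\label{C}
C_2=B_2\,,\qquad C_1=B_1-B_2^\sharp\,,\qquad C_0=B_2+B_0\,,
\end{equation}
and call the Lagrangian \emph{regular} if
\[
a_1\,a_2\,\det C_T\,\det C_0\,\det C_1\,\det C_2\neq0\,.
\]
These factors correspond to the critical parameters of \cite{BC}. Regular
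Lagrangians are those without primary if-constraints. They form an open and
dense set, and we consider only them.

The vacuum field equations have the form
\begin{equation}\label{E}
\cE:=dH+{\cal J}=0\,,\qquad H=\partial V/\partial F\,,
\end{equation}
where the frame components of the 3-form $\cal J$ are polynomials in those of
$\G$ and $F$. An infinitesimal gauge transformation with $\fp$-valued
parameter $\xi$ changes $\Phi$ by $d\xi$ plus terms algebraic in $\xi$.
Therefore, the Noether identities express $d\cE$ linearly and algebraically
in terms of $\cE$.

\section{Which Lagrangians have a well-posed initial value problem?}

Choose coordinates and frames on a spacelike surface $t=0$. Let the time
lines be the autoparallels that start along $e_0$, and transport the frames
parallelly along them. This defines the \emph{temporal gauge}
\[
e_0=\partial_t\,,\qquad \partial_t\hk\G^{\a\b}=0\,.
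\]
The unknown $\sU$ consists of the 30 spatial coordinate components of $\Phi$
and the 60 frame components of $F$. The initial values of $\sU$ must obey the
constraints: the pullbacks of $Z:=d\Phi+\frac12[\Phi,\Phi]-F$ and of $\cE$ to
the initial surface vanish. No gauge freedom remains once the data are given.

We introduce the complex couplings
\[
c_2=w_4+i\mu_2\,,\qquad c_1=c_2+w_5+i\mu_4\,,\qquad c_0=c_2+w_6+i\mu_3\,.
\]

\prg{Theorem.} {\it For a regular Lagrangian, consider the five real
conditions
\begin{equation}\label{cond}
\boxed{\;\begin{gathered}
a_1^2+2a_1a_2-4a_1a_3+a_2a_3+\sigma^2=0\,,\\
w_2=w_4\,,\qquad w_3=w_6\,,\qquad \frac1{c_2}+\frac2{c_0}=\frac3{c_1}\,.
\end{gathered}\;}
\end{equation}
\begin{itemize}
\item[\rm(A)] Suppose that they hold. Then all smooth data on a 3-torus that
obey the constraints have a local development, unique up to gauge
transformations. For $s>7/2$, $H^s$-close data have a common time of
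existence, and their solutions depend on them in a Lipschitz way in
$H^{s-1}$. The domain of dependence is that of the metric light cone.

\item[\rm(B)] Suppose that one of them fails. Then there is an analytic,
spatially homogeneous solution $\bar\sU(t)$ with the following properties,
for every sufficiently small $t_1>0$.
\begin{itemize}
\item[\rm(i)] The linearized equations have solutions proportional to
$e^{inz}$, with initial data of size at most $1$, such that
\[
\sup_{0\le t\le t_1}|\delta F|\ge\exp(\rho\,n^{1/3}t_1)
\]
for all large $n$. Here $\rho>0$ is a constant.
\item[\rm(ii)] There are no constants $m$ and $C$ for which
\begin{equation}\label{lip}
\sup_{0\le t\le t_1}|F-\bar F|(t,{\bf 0})\le
C\,\|\sU-\bar\sU\|_{C^m(t=0,\,|{\bf x}|\le1)}
\end{equation}
holds for all exact analytic solutions with data $C^m$-close to $\bar\sU$.
\end{itemize}
If $\Lambda=0$, $\bar\sU$ can be taken arbitrarily close to Minkowski space.
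\end{itemize}}

\noindent
In case (A), an estimate (\ref{lip}) holds near every smooth solution for
small $t_1$, by Sobolev embedding and the finite speed of propagation. Thus,
the two cases exclude each other. Note that $a_0$, $b_0$, and $\Lambda$ do
not enter (\ref{cond}).

In Sec.~3 we identify (\ref{cond}) with the absence of double poles in the
inverse principal symbol. Part (A) is proved in Sec.~4, and part (B) in
Secs.~5 to 7.

\section{Double poles on the light cone}

Let $\vp=(\ve^\a,\gamma^{\a\b})$ be a perturbation of $\Phi$. The principal
symbol at the covector $p$ is the bilinear form
\[
S_p(\vp',\vp)=\la p\wedge\vp',p\wedge\vp\ra\,.
\]
It vanishes on the gauge directions $p\otimes\fp$. A linear form $j(\vp)$
that vanishes on them is called a conserved source. We need
$D_p(j,j):=j(\vp)$, where $S_p\vp=j$. This is a calculation of the usual
spin-projection type, compare \cite{KN,Kar}.

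We take $p^2=1$ and the form index of $\vp$ orthogonal to $p$. The results
extend to all non-null $p$, since they are rational and homogeneous in $p$.
The subscripts $0,1,2$ denote the trace, antisymmetric, and symmetric
tracefree parts of a second rank tensor on $p^\perp$.

\prg{Torsion.} Write $\ve^\a{}_\b=h^\a{}_\b+p^\a u_\b$, with $h$ and $u$
transverse. For $T^\a=p\wedge\ve^\a$ we have $T\cdot T=h^2+u^2$,
$\cV=u-p\tr h$, and $\cA^2=-2h_1^2$, with $\cA$ transverse. Hence
\begin{equation}\label{ST}
S_p=a_1h_2^2+a_2h_0^2+(u,\cA)\,C_T\,(u,\cA)\tp .
\end{equation}
For a conserved source $j^{\a\b}\ve_{\a\b}$, put $y^\b=p_\a j^{\a\b}$ and
$j^\perp=j-p\otimes y/p^2$. Let $\cA_j$ be built from $j$ in the same way as
$\cA$ is built from $\ve$. Inversion of (\ref{ST}) gives
\begin{equation}\label{DT}
p^2D_p=\frac{(j_2^\perp)^2}{a_1}+\frac{(\tr j)^2}{3a_2}
 +\frac1{p^2}\,(y,-\tfrac12\cA_j)\,C_T^{-1}\,(y,-\tfrac12\cA_j)\tp .
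\end{equation}
Direct contraction shows that
\[
(j_2^\perp)^2=j_{(\a\b)}j^{(\a\b)}-\tfrac13(\tr j)^2-\frac{y^2}{2p^2}\,,
\qquad \cA_j^2=y^2-2p^2j_{[\a\b]}j^{[\a\b]}\,.
\]
Moreover, $y\cdot\cA_j=0$ at $p^2=0$. Indeed, this scalar is dual to
$y\wedge p\wedge j_{\a\b}\vt^\a\wedge\vt^\b$, and the interior product of
that 4-form with a null $p$ is $y\wedge p\wedge y=0$. So the coefficient of
$(p^2)^{-2}$ in $D_p$ is $\nu y^2$, where
\begin{equation}\label{nu}
\nu=-\frac1{2a_1}+(C_T^{-1})_{11}+\frac14(C_T^{-1})_{22}
 =\frac{a_1^2+2a_1a_2-4a_1a_3+a_2a_3+\sigma^2}{18\,a_1\det C_T}\,.
\end{equation}

\prg{Curvature.} Put $E_\delta{}^\b=p_\a\gamma_\delta{}^{\a\b}$, define
$\tilde E$ in the same way from the Lorentz dual of $\gamma$, and let
${\bf E}=(E,\tilde E)$. The Ricci doublet of $p\wedge\gamma$ is
\[
{\bf E}+p\otimes p\,\tr{\bf E}-p\otimes{\bf y}\,.
\]
Here $\bf y$ is transverse and, up to a sign, it is the 3d dual of the
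antisymmetric part of $(\tilde E,-E)$. Thus
${\bf y}\tp B{\bf y}=-2{\bf E}_1\tp B^\sharp{\bf E}_1$ for any symmetric $B$.
The three curvature terms in (\ref{form}) become, respectively,
\[
{\bf E}_2\tp B_2{\bf E}_2+{\bf E}_0\tp B_2{\bf E}_0
   -{\bf E}_1\tp B_2^\sharp{\bf E}_1\,,\qquad
{\bf E}_1\tp B_1{\bf E}_1\,,\qquad {\bf E}_0\tp B_0{\bf E}_0\,.
\]
For a conserved source $\frac12j^\delta{}_{\a\b}\gamma_\delta{}^{\a\b}$, put
${\bf J}=(E(j),-\tilde E(j))$. Then $j(\gamma)={\bf J}\tp{\bf E}/p^2$, and
\begin{equation}\label{DR}
S_p=\sum_{I=0}^2{\bf E}_I\tp C_I{\bf E}_I\,,\qquad
D_p=\frac1{(p^2)^2}\sum_{I=0}^2{\bf J}_I\tp C_I^{-1}{\bf J}_I\,.
\end{equation}
The last sum is a polynomial in $p$ and $j$. From (\ref{ST}) and (\ref{DR})
we see that regularity means that $S_p$ is nondegenerate modulo $p\otimes\fp$
whenever $p^2\ne0$.

\prg{The null limit.} Take a null frame $k,l,e_1,e_2$ with $k\cdot l=1$. The
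span of the $e_A$ ($A=1,2$) is called the screen. We assign the \emph{boost
weights} $1,-1,0$ to $k,l,e_A$. A Lorentz invariant contraction vanishes
unless the weights of its arguments add up to zero. A special role is played
by the 6-dimensional space $\cT$ spanned by the weight 1 perturbations
\begin{equation}\label{top}
x_v:\quad\ve^\a=k^\a v\,,\qquad\qquad
x_Y:\quad\gamma^{\a\b}=Y_{AB}\,e^A\,(k\wedge e^B)^{\a\b}\,,
\end{equation}
where $v$ is a screen vector and $Y$ a $2\times2$ matrix. Let $\epsilon$ be
the rotation of the screen through $90^\circ$.

At $p=k$, the tensors $y$ and $\bf J$ are orthogonal to $k$ in each index.
Their contractions therefore involve only screen components, and these are
the values of $j$ on (\ref{top}). The screen part of $\bf J$ has the form
$(G,\pm G\epsilon)$. We split $G=G'+g_1{\bf 1}+g_2\epsilon$, with $G'$
symmetric and tracefree, and put ${\bf g}=(g_1,\mp g_2)$. The trace part of
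the doublet is then ${\bf g}\,{\bf 1}$, and its antisymmetric part is
$\epsilon$ times the vector $\bf g$ rotated through $90^\circ$. Also,
$G'\epsilon$ is orthogonal to $G'$ and has the same norm. Using (\ref{DR}),
we find the complete double pole coefficient:
\begin{equation}\label{N}
\begin{gathered}
\cN=\nu\,y^2+\nu_2\,|G'|^2+\tfrac23\,{\bf g}\tp N_0\,{\bf g}\,,\\
\nu_2=\tr C_2^{-1}\,,\qquad N_0=C_2^{-1}+2C_0^{-1}+3(C_1^{-1})^\sharp\,.
\end{gathered}
\end{equation}
We regard $\cN$ as a symmetric map $\cT^*\to\cT$.

Now, $\nu_2=0$ means $w_2=w_4$. In that case $C_1$ and $C_2$ are tracefree,
and $\tr N_0=0$ means $w_3=w_6$. A tracefree $C_I$ obeys
$C_I^{-1}=C_I/|c_I|^2$ and $C_I^\sharp=-C_I$. The remaining part of $N_0=0$
is therefore the last equation in (\ref{cond}). We conclude:
\begin{itemize}
\item $D_p$ has at most double poles on the light cone, and they are absent
exactly when (\ref{cond}) holds.
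\end{itemize}

\prg{A matrix pencil.} Let $f^\a$ be an orthonormal coframe, with
$k=f^0+f^3$ and $f^0=\frac12k-l$. For $p=\om f^0+f^3$, let $P(\om)$ be the
$30\times30$ matrix obtained by restricting $S_p$ to $\cU'\times\cU$, where
\[
\cU={\rm span}(f^1,f^2,f^3)\otimes\fp\,,\qquad
\cU'={\rm span}(f^1,f^2,f^3+\tfrac12f^0)\otimes\fp\,.
\]
The two spaces are chosen differently in order to separate the speeds of
gauge modes and constraint violations, an idea taken from Kov\'acs and Reall
\cite{KR}.

By Lorentz invariance, the determinant of $S_p$ in an orthonormal basis of
$p^\perp$ is a nonzero multiple of $(p^2)^{30}$. The projections of $\cU$ and
$\cU'$ along $p$ onto $p^\perp\otimes\fp$ contribute factors proportional to
$(\om/|p|)^{10}$ and $((2\om-1)/|p|)^{10}$. Thus
\begin{equation}\label{det}
\det P(\om)={\rm const}\cdot\om^{10}(2\om-1)^{10}(1-\om^2)^{20}\,,
\end{equation}
and the leading coefficient of $P$ is invertible. The roots $0$ and $\frac12$
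are semisimple, since $p\otimes\fp$ is a 10-dimensional right and left
kernel, respectively.

Near $\om=\pm1$, a linear form on $\cU$ or $\cU'$ extends uniquely, and
analytically in $\om$, to a conserved source. Hence $P^{-1}$ is given by
$D_p$, and
\begin{equation}\label{laur}
P(\om)^{-1}=\frac{G_2}{(\om-1)^2}+\frac{G_1}{\om-1}+O(1)\,,\qquad
G_2=\tfrac14\cN\,.
\end{equation}
Let $\cK$ be the kernel of $S_k$ modulo $k\otimes\fp$. It is isomorphic to
$\ker P(1)$. If $\cN=0$, the root $\om=1$ is semisimple, and
$\dim\cK=20$.

\section{Simple poles: existence, uniqueness, and causality}

We use a frame reduction of the type introduced by Friedrich \cite{Fri}. Let
$\hat d$ be the exterior derivative computed from frame components, with
$d\vt^\a$ replaced by $T^\a-\G^\a{}_\b\wedge\vt^\b$. In the temporal gauge,
we impose the 90 equations
\begin{equation}\label{red}
\partial_t\hk Z=0\,,\qquad
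\partial_t\hk(\hat dF+[\Phi,F])=0\,,\qquad
\partial_t\hk(\hat dH+{\cal J})=0\,.
\end{equation}
The first one gives $\partial_t\Phi$ algebraically in terms of $\sU$. In the
other two, only $F$ is differentiated.

\prg{The constraints propagate.} We have the identity
$dZ+[\Phi,Z]=-(dF+[\Phi,F])$, and $d-\hat d$ is linear in $Z$. After
contraction with $\partial_t$, the first two equations (\ref{red}) turn this
identity into a linear homogeneous ordinary differential equation for $Z$.
Thus $Z=0$. Then $\partial_t\hk\cE=0$, and the Noether identities become a
linear homogeneous ordinary differential equation for the remaining
components of $\cE$. Thus $\cE=0$. This argument does not use (\ref{cond}).

\prg{Characteristics.} Put $p_0=p(e_0)$. The symbol of (\ref{red}) is block
diagonal, and its $\Phi$-block is $p_0$ times the identity. A 2-form $\Psi$
is in the kernel of the $F$-block if
\[
e_0\hk(p\wedge\Psi)=0\,,\qquad
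\la\Psi,p\wedge\vp'\ra=0\quad\text{for all $\vp'$ with $\vp'(e_0)=0$}\,.
\]
For $p_0\ne0$, this says that $\Psi=p\wedge\vp$ and $S_p\vp=0$. The block is
then invertible if $p^2\ne0$, and its kernel is isomorphic to $\cK$ if
$p^2=0$. In particular, spacelike surfaces are noncharacteristic for every
regular Lagrangian.

For $p_0=0$ and $p\neq0$, there are 20 relations among the 60 equations. Ten
come from multiplying the first set by $p\wedge$, and ten from choosing
$\vp'\in p\otimes\fp$. So the kernel has dimension at least 20.

Now assume (\ref{cond}). For $p=\lambda\,dt+q_i\,dx^i$ with $q\ne0$, we have
found three distinct real characteristic roots, namely $\lambda=0$ and the
two roots of $p^2=0$. Their kernels have dimensions at least $30+20$, $20$,
and $20$. These numbers add up to 90. Hence (\ref{red}) is a quasilinear
first order system with real semisimple eigenvalues of constant multiplicity.

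Such a system has a smooth symmetrizer. It is locally well posed in $H^s$ for
$s>5/2$, with persistence of smoothness and with Lipschitz dependence in
$H^{s-1}$, see \cite{Tay}, Chapter~5, and \cite{Met}. Its signals stay within
the convex hull of its rays \cite{JMR}. The rays are here the null directions
and $e_0$. Since every solution can locally be brought to the temporal gauge,
part (A) follows.

\section{Short waves on a homogeneous background}

Let $\bar\Phi$ be any solution whose components, in the temporal gauge,
depend only on $t$. Gram--Schmidt orthonormalization of $dt,dz,dx,dy$ gives a
coframe $f^\a$ with
\[
f^0=\a(\tau)\,d\tau\,,\qquad f^3=\a(\tau)\,d\zeta\,,\qquad
\tau=\tau(t)\,,\quad\zeta=z+\zeta_0(t)\,,\quad\tau(0)=0\,.
\]
After a Lorentz transformation depending on $t$, we have $\bar\vt^\a=f^\a$.
We consider perturbations $\vp(\tau,\zeta)$, refer them to $f^\a$, and absorb
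a positive function of $\tau$ into them. The second variation of the action
then has the density
\begin{equation}\label{second}
\tfrac12\la\partial\wedge\vp,\partial\wedge\vp\ra
 +\a\,b(\vp,\partial\wedge\vp)+\text{terms without derivatives}\,,
\end{equation}
where $\partial=f^0\partial_\tau+f^3\partial_\zeta$. Its principal part has
constant coefficients. Expanding (\ref{V}), we get
\begin{equation}\label{b}
b(\vp,\Psi)=\la[\bar\G,\vp]-\ve\!\cdot\!\bar F,\Psi\ra
 +\tr\ve\,\la\bar F,\Psi\ra-\la\bar F,\ve\!\cdot\!\Psi\ra+b'(\vp,\Psi)\,.
\end{equation}
Here $\ve\!\cdot\!\Psi=\ve^\delta\wedge(e_\delta\hk\Psi)$ accounts for the
change of frame components. The coefficients of $b'$ are Lorentz invariant
tensors, or are linear in $df^\a$ or in the gradient of the absorbed function.

Every coefficient in (\ref{b}) has boost weight at least $-2$. The weight
$-2$ part of $df^\a$ is given by $dk(k,e_A)$, which vanishes because
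$dk=d\ln\a\wedge k$. So $b'$ has no weight $-2$ part. Those of the other
coefficients are
\begin{equation}\label{wW}
\bar T^\a\to l^\a\,l\wedge w\,,\qquad
\bar\G^{\a\b}\to l\,(l^\a w^\b-w^\a l^\b)\,,\qquad
\bar R^{\a\b}\to W_{AB}\,(l\wedge e^A)(l\wedge e^B)^{\a\b}\,,
\end{equation}
with a screen vector $w$ and a $2\times2$ matrix $W$. The second expression
follows from the first one and $\bar T^\a=df^\a+\bar\G^\a{}_\b\wedge f^\b$.

\prg{The obstruction matrix.} For $x\in\cT$, define
\begin{equation}\label{j}
j_x(\vp)=b(\vp,k\wedge x)-b(x,k\wedge\vp)\,.
\end{equation}
Counting weights, we obtain two facts:
\begin{itemize}
\item[(a)] $j_x$ vanishes on all $\vp$ of weight $\ge1$, in particular on
$\cT$;
\item[(b)] on $\vp$ of weight 0, $j_x$ depends on the background only through
$w$ and $W$, and linearly so.
\end{itemize}
The space $\cK$ is graded by weight. We represent its elements in
${\rm span}(l,e_A)\otimes\fp$. The symmetric form
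\[
g(\vp',\vp)=\la k\wedge\vp',l\wedge\vp\ra+\la l\wedge\vp',k\wedge\vp\ra
\]
is well defined on $\cK$. It equals $-P'(1)$ there, and it pairs weight $r$
with weight $-r$.

The radical of $g$ lies in $\cT$. Indeed, if $\psi\in\cU$ is in the radical,
then $P(1)\psi_1+P'(1)\psi=0$ can be solved for $\psi_1$. Hence
$P(\om)(\psi+(\om-1)\psi_1)=(\om-1)^2j(\om)$ for a polynomial $j(\om)$, and
(\ref{laur}) gives $\psi=G_2\,j(1)\in\cT$. In particular, $g$ is
nondegenerate on the weight 0 part $\cK_0$ of $\cK$. We define a symmetric
form on $\cT$ by
\begin{equation}\label{Sigma}
\Sigma(x',x)=g^{-1}\bigl(j_{x'}|_{\cK_0},\,j_x|_{\cK_0}\bigr)\,.
\end{equation}
By (b), $\cN\Sigma$ is a $6\times6$ matrix whose entries are homogeneous
quadratic polynomials in $(w,W)$.

\prg{Proposition.} {\it If $\cN\Sigma$ is not nilpotent at $t=0$, then the
background has the property {\rm(B)(i)}.}

\prg{Step 1: an ordinary differential equation.} Take
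$\vp=q(\tau)e^{in\zeta}$ with $q\in\cU$, and impose the linearized equations
tested with $\cU'$. With $D=-i\partial_\tau$, they read
\[
\bigl[n^2P(D/n)+n\,Q(\tau;D/n)+O(1)\bigr]q=0\,,\qquad Q(\tau;\om)=Q_0+\om Q_1\,,
\]
where $O(1)$ contains no derivatives. Up to a constant factor,
$Q(\tau;\om)$ is the form
$i\a[b(\vp',p\wedge\vp)-b(\vp,p\wedge\vp')]$. For $U=(nq,Dq)$ we obtain
\begin{equation}\label{ode}
DU=\bigl(n\sA+\sB(\tau)+O(n^{-1})\bigr)U\,,
\end{equation}
where $\sA$ is the constant companion matrix of $P$. Let $P_2$ be the leading
coefficient of $P$, and put $\iota=(0,P_2^{-1})\tp$ and $\hat Q=(Q_0,Q_1)$.
Then
\[
\sB=-\iota\hat Q\,,\qquad(\om-\sA)^{-1}\iota=(1,\om)\tp P(\om)^{-1}\,.
\]

Let $\Pi$ and $\sN$ be the spectral projector and the nilpotent part of $\sA$
at $\om=1$. From now on, $Q$ stands for $Q(\tau;1)$. The ranges of $\iota$
and $\sA\iota$ span the whole space. Comparison with (\ref{laur}) therefore
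gives $\sN^2=0$, ${\rm ran}\,\sN={\rm ran}\,\sN\iota$, and
\[
\sN\iota=(1,1)\tp G_2\,,\qquad \hat Q\sN\iota=QG_2\,,\qquad
\hat Q\Pi\iota=QG_1+Q_1G_2\,.
\]
By (a), $G_2QG_2=0$. Consequently,
\begin{equation}\label{NBN}
\sN\sB\sN=0\qquad\text{for all }\tau\,.
\end{equation}
This is the vanishing of the leading obstruction, which would have produced
a growth rate $n^{1/2}$. The same reasoning applies at $\om=-1$.

\prg{Step 2: the next order.} The nonzero eigenvalues of $\sN\sB\Pi\sB$ are
those of $QG_2(QG_1+Q_1G_2)$. The term with $Q_1$ drops out of the traces of
all powers, again because $G_2QG_2=0$. We are left with $G_2QG_1Q$, acting on
$\cT$.

For $x\in\cT$, $Qx$ is proportional to $j_x$, and $G_2j_x=0$. Thus
$\psi=G_1j_x$ is the residue of $P^{-1}j_x$. It lies in $\ker P(1)$ and obeys
\[
g(\vp',\psi)=-j_x(\vp')\qquad
\text{for all $\vp'\in\cU'$ in the kernel of $S_k$}\,.
\]
Passing from our representative of a class of weight $r$ to its
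representative in $\cU$ or $\cU'$ adds a term of weight $r+2$. Take $\vp'$ in
a class of positive weight. By (a), the negative weight parts of the class
$\psi$ lie in the radical of $g$, and so they vanish. Next, take $\vp'$ in
$\cK_0$. We see that the weight 0 part of $\psi$ is
$-g^{-1}(j_x|_{\cK_0})$. Using (a) once more, we get
$j_{x'}(\psi)=-\Sigma(x',x)$.

Hence $G_2QG_1Q$ is a nonzero multiple of $\cN\Sigma$ on $\cT$. By
assumption, $\sN\sB\Pi\sB$ is then not nilpotent at $\tau=0$.

\prg{Step 3: growth.} A transformation ${\bf 1}+K(\tau)/n$ removes the terms
of $\sB$ that couple different eigenvalues of $\sA$. It changes the remaining
terms of (\ref{ode}) by $O(n^{-1})$. We also remove the phase
$e^{in\om\tau}$ from each of the four blocks.

Split the block $\om=1$ into three parts: ${\rm ran}\,\sN$, a complement of
it in $\ker\sN$, and a complement of $\ker\sN$. Then $\sN$ maps the third
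part onto the first one, and (\ref{NBN}) says that $\sB_{31}=0$. We apply the
shearing transformation \cite{Was}
\[
(U_1,U_2,U_3)=(n^{1/3}X_1,\;X_2,\;n^{-1/3}X_3)\,.
\]
We do the same at $\om=-1$, and put $X=U$ in the other two blocks. The result
is
\begin{equation}\label{X}
\frac{dX}{d\tau}=n^{1/3}\bigl(\sM(\tau)+O(n^{-1/3})\bigr)X\,,\qquad
\sM\big|_{\om=1}=i\begin{pmatrix}0&0&\sN\\ \sB_{21}&0&0\\0&\sB_{32}&0\end{pmatrix}.
\end{equation}
The matrix $\sM$ is block diagonal, and it vanishes on the blocks $\om=0$ and
$\om=\frac12$.

On the first part, $\sM^3=-i\sN\sB_{32}\sB_{21}=-i\sN\sB\Pi\sB$. So $\sM(0)$
has a nonzero eigenvalue. Its spectrum is invariant under multiplication by
$e^{2\pi i/3}$. There is thus an eigenvector $X_*$ whose eigenvalue $\mu$ has
a positive real part.

Choose $0<\rho'<{\rm Re}\,\mu$, different from the real parts of all
eigenvalues. By Lyapunov's construction, applied separately to the stable and
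unstable subspaces of $\sM(0)-\rho'$, there is a Hermitian matrix $L$ with
\[
L\sM(0)+\sM(0)^\dagger L-2\rho'L>0\,.
\]
Evaluating this on $X_*$ gives $X_*^\dagger LX_*>0$. The strict inequality
persists for the full matrix in (\ref{X}) if $\tau$ is small and $n$ is
large. Hence $X^\dagger LX$ grows at least like $\exp(2\rho'n^{1/3}\tau)$.
For all $X(0)$ near $X_*$, we find
\begin{equation}\label{grow}
|U(\tau)|\ge c\,n^{-1/3}\exp(\rho'n^{1/3}\tau)\,,\qquad |U(0)|\le Cn^{1/3}\,.
\end{equation}

\prg{Step 4: the constraints.} Let $\cE^\b$ be the linearized equations
tested with $f^\b\otimes\fp$. We have imposed
$\cE^1=\cE^2=\cE^3+\frac12\cE^0=0$. The Noether identities then give
$D\cE^0=(\frac12n+O(1))\cE^0$. It is therefore enough to arrange $\cE^0=0$ at
$\tau=0$.

Now, $\cE^0=n({\sf C}+O(n^{-1}))U$ with a constant matrix $\sf C$. This
matrix has rank 10, by regularity, and the principal part of the Noether
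identities says that ${\sf C}\sA=\frac12{\sf C}$. So $\sf C$ is invertible on
the block $\om=\frac12$ and annihilates the other blocks. The constraints can
thus be solved by adding to $X_*$ a term of order $n^{-2/3}$ in that block.
This does not affect (\ref{grow}).

\prg{Step 5: the growth is not a gauge effect.} Transform $\vp$ into a
perturbation $\tilde\vp$ in the temporal gauge, by means of a parameter $\xi$
that vanishes at $t=0$. The initial value of $\delta\sU$ is unchanged, and it
is $O(n^{1/3})$. Put
\[
K_n=|\tilde\vp(0)|+\sup_{[0,t_1]}|\delta\tilde F|\,.
\]
The linearization of the first equation (\ref{red}) bounds $\tilde\vp$ and
$\partial_t\tilde\vp$ by $CK_n$. Since $\vp(f_0)=0$, the parameter obeys
$\a^{-1}\partial_\tau\xi=\tilde\vp(f_0)+O(\xi)$. Thus $\xi$ and
$\partial_\tau\xi$ are bounded by $CK_n$, too. It follows that
$|U|\le Cn^2K_n$. We compare this with (\ref{grow}), normalize the data, and
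absorb the powers of $n$ by lowering the exponent. This proves the
proposition.

\section{Is the obstruction really present?}

It remains to exclude accidental cancellations. We show that, whenever
$\cN\neq0$, the matrix $\cN\Sigma$ is not nilpotent for some $(w,W)$.

Both $g$ and $\cN$ split into a torsion and a curvature block. The same is
true of $\Sigma$ if $w=0$ or $W=0$. Indeed, by (\ref{b}), the terms with $w$
couple each sector to itself, and those with $W$ couple it to the other one.
We will only need the torsion part of $\cK_0$.

\prg{Coframe modes of weight 0.} They have the form
$\ve^\a=h^\a{}_B\,e^B+\chi\,k^\a l$, with a screen matrix $h$. Let $h'$ be
the symmetric tracefree part of $h$, and put
\[
h_+=\tr h+\chi\,,\qquad h_-=h_{12}-h_{21}\,.
\]
We orient the screen so that ${}^\star(k\wedge e^1\wedge e^2)=k$, and hence
${}^\star(l\wedge e^1\wedge e^2)=-l$. For $k\wedge\ve$ we then have
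\[
\cV=-h_+k\,,\qquad \cA=-h_-k\,.
\]
The kernel condition is orthogonality to $k\wedge\ve'$ for the only weight
$-2$ mode, $\ve'^\a=l^\a l$. It reads
\[
a_1\chi=\bigl(a_1-(C_T)_{11}\bigr)h_+-(C_T)_{12}\,h_-\,.
\]
Thus $h',h_+,h_-$ are coordinates on the torsion part of $\cK_0$. By
rotational invariance, the $h'$-plane and the $(h_+,h_-)$-plane are
$g$-orthogonal. On the first one, $g=2a_1|h'|^2$ is definite. On the second
one, $g$ is nondegenerate, since it is so on $\cK_0$.

\prg{Case 1: $\nu\ne0$.} Take $W=0$ and $w\ne0$. The 2-form
$k\wedge x_v=k^\a k\wedge v$ and the weight $-2$ part of $\bar T$ have
$\cV=\cA=0$. Inserting (\ref{wW}) into (\ref{b}), we obtain
\begin{align*}
b(\ve,k\wedge x_v)&=a_1\bigl[(v\cdot w)\tr h-v\tp hw\bigr]\,,\\
b(x_v,k\wedge\ve)&=\la\Xi,k\wedge\ve\ra-a_1\chi\,v\cdot w\,,\qquad
\Xi^\a=-w^\a\,l\wedge v-l^\a\,v\wedge w\,.
\end{align*}
With $v\times w=v_1w_2-v_2w_1$, the 2-form $\Xi$ obeys
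\[
\Xi\cdot(k\wedge\ve)=-w\tp hv\,,\qquad \cV(\Xi)=(v\cdot w)\,l\,,\qquad
\cA(\Xi)=2(v\times w)\,l\,.
\]
Because $w\tp hv-v\tp hw=-(v\times w)h_-$, the terms with an explicit factor
$a_1$ cancel in (\ref{j}), and
\begin{equation}\label{jT}
j_{x_v}(\ve)=(h_+,h_-)\,C_T\,(v\cdot w,\;2\,v\times w)\tp .
\end{equation}
Since $C_T$ is invertible, $v\mapsto j_{x_v}$ is an isomorphism onto the dual
of the $(h_+,h_-)$-plane. The torsion block of $\Sigma$ is therefore
invertible, and so is the torsion block of $\cN\Sigma$.

\prg{The curvature block.} In the remaining cases we take $w=0$. The Ricci
doublets of $k\wedge x_Y$ and of the weight $-2$ part of $\bar R$ are
${\bf s}(Y)\,k\otimes k$ and ${\bf s}'(W)\,l\otimes l$, where
\[
{\bf s}(Y)=\bigl(\tr Y,\pm(Y_{12}-Y_{21})\bigr)\,,\qquad
{\bf s}'(W)=\bigl(\tr W,\mp(W_{12}-W_{21})\bigr)\,.
\]
The signs will not matter. From (\ref{b}), in which the terms with $\chi$
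cancel, we get
\begin{equation}\label{jR}
j_{x_Y}(\ve)=\tr h\;{\bf s}'(W)\tp B_2\,{\bf s}(Y)
 -{\bf s}'(h\tp W)\tp B_2\,{\bf s}(Y)-{\bf s}'(W)\tp B_2\,{\bf s}(h\tp Y)\,.
\end{equation}
Recall that $B_2=C_2$ is invertible. Also, the product with a nonzero
symmetric tracefree matrix maps the symmetric tracefree matrices bijectively
onto ${\rm span}({\bf 1},\epsilon)$, and conversely.

\prg{Case 2: $N_0\ne0$.} Take $W\ne0$ symmetric and tracefree. Only the
middle term of (\ref{jR}) survives, and it depends on $\ve$ only through
$h'$. It vanishes for symmetric tracefree $Y$, and it is injective as a
function of $Y\in{\rm span}({\bf 1},\epsilon)$. As $g$ is definite on the
$h'$-plane, $\Sigma$ is definite on this span. The product of a definite
matrix with a nonzero symmetric matrix has a nonzero eigenvalue. Hence
$\cN\Sigma$ is not nilpotent.

\prg{Case 3: $\nu_2\ne0$.} Take $W={\bf 1}$. By rotational invariance, the
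plane of symmetric tracefree $Y$ is preserved by $\cN\Sigma$. On this plane
only the last term of (\ref{jR}) survives. It depends only on $h'$, and it is
nonzero for $Y\neq0$. So $\Sigma$ is definite there, whereas $\cN$ is a
nonzero multiple of the identity. Again, $\cN\Sigma$ is not nilpotent.

\medskip\noindent
Nilpotency is expressed by polynomial equations. We have thus shown:
\begin{itemize}
\item If (\ref{cond}) fails, the pairs $(w,W)$ for which $\cN\Sigma$ is
nilpotent form a proper algebraic cone in $\mathbb R^6$.
\end{itemize}

\section{From growing waves to exact solutions}

\prg{The background.} At $t=0$, take
\[
\vt^\a=dx^\a\,,\qquad \G^{\a\b}=0\,,\qquad F=dt\wedge\dot\vp\,,
\]
with a constant spatial form $\dot\vp=(\dot\ve,\dot\gamma)$. We require that
$\dot\ve^0=0$ and that the $3\times3$ matrix $\dot\ve^i{}_j$ be symmetric.
This leaves a space of dimension $6+18=24$, and the linear map
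$\dot\vp\mapsto(w,W)$ from it to $\mathbb R^6$ is onto.

The pullback of $Z$ vanishes. The Lorentz constraints reduce to the pullback
of $\vt_{[\a}\wedge H_{\b]}=0$, with $H_\b=\partial V/\partial T^\b$. They
are linear in $\dot\ve$ and transform as two 3-vectors, so they hold for
symmetric $\dot\ve$. The momentum constraints hold because $F$ has no
spatial part. The energy constraint is
\begin{equation}\label{quad}
S_{dt}(\dot\vp,\dot\vp)=-2\Lambda\,.
\end{equation}

By (\ref{ST}) and (\ref{DR}), the left-hand side is a nondegenerate quadratic
form on our 24-dimensional space. It is indefinite, because (\ref{C}) implies
$\tr C_1+\tr C_2=0$. Therefore, the nonzero solutions of (\ref{quad}) form a
nonempty manifold of dimension 23. On it, $\dot\vp\mapsto(w,W)$ is a
submersion except at the points of a 6-dimensional subspace, namely the
orthogonal complement of the kernel of this map. Its image thus contains an
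open set.

By Sec.~6, we can choose a solution of (\ref{quad}) for which $\cN\Sigma$ is
not nilpotent. For these data, (\ref{red}) is an analytic system of ordinary
differential equations. Its solution obeys the full field equations by
Sec.~4, and the proposition gives (B)(i). If $\Lambda=0$, we may multiply
$\dot\vp$ by an arbitrarily small number.

\prg{Nearby exact solutions.} We still have to show that the growing waves
are tangent to families of exact solutions. Fix $n$. Choose the phase of the
wave so that its real part exhibits the growth at $z=0$.

By regularity, the data can be described by the pullback of $\Phi$ and the
momenta $\pi^x,\pi^y,\pi^z$, which are the components of the pullback of $H$.
For data depending only on $z$, all ten constraints (\ref{E}) take the form
\begin{equation}\label{gauss}
\partial_z\pi^z={\cal F}(\Phi,\partial_z\Phi,\pi)\,,
\end{equation}
with an analytic function $\cal F$. We prescribe $\Phi$, $\pi^x$, $\pi^y$,
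and $\pi^z|_{z=0}$ as their background values plus $\lambda$ times the real
part of the wave, and we solve (\ref{gauss}) for $\pi^z$.

For $|\lambda|<\lambda_n$, with $\lambda_n$ small enough, the resulting data
are holomorphic in $\lambda$ and in the complex disc $|z|<3$. They are as
close as we wish to the background on this disc. Their $\lambda$-derivative
at $\lambda=0$ is the initial value of the wave, since both solve the
linearization of (\ref{gauss}).

The Cauchy--Kovalevskaya theorem now solves (\ref{red}) for $|z|\le1$ and
$|t|\le t_0$, with $t_0$ independent of $n$ and with holomorphic dependence
on $\lambda$. For real $\lambda$, these are exact solutions of PG, by Sec.~4.
By uniqueness for the linearized system, their $\lambda$-derivative at
$\lambda=0$ is the real part of the growing wave.

Suppose that (\ref{lip}) were true for some small $t_1$. We divide by
$\lambda$, let $\lambda\to0$, and find
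\[
\exp(\rho\,n^{1/3}t_1)\le C'n^m\qquad\text{for all large }n\,.
\]
This is impossible. Thus (B)(ii) holds, and the proof of the theorem is
complete.

\section{Discussion}

The well-posed regular Lagrangians form a 7-parameter family in the
12-dimensional space of quadratic couplings, with $a_0$, $b_0$, and $\Lambda$
free. The family contains the Yang--Mills choice $a_1=a_2=a_3$, $\sigma=0$,
$c_0=c_1=c_2$ with $w_2=w_4$ and $w_3=w_6$. It also contains parity violating
members. An example is $(a_1,a_2,a_3,\sigma)=(1,1,2,\sqrt3)$ together with
$c_2=1$, $c_0=i$, $c_1=3/(1-2i)$, $w_2=w_4$, and $w_3=w_6$. Adding an
arbitrarily small $R^2$ term to any member violates $w_3=w_6$, and it makes
the theory ill posed.

The instability is invisible in the weak field approximation, since
$\Sigma=0$ on Minkowski space. But it does not need a background with
torsion. For $\Lambda=0$, every Ricci-flat metric with vanishing torsion
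solves (\ref{E}). A non-flat Kasner metric has a nonzero, diagonal, and
purely electric Weyl tensor. For a suitable choice of the $z$-axis, its
matrix $W$ is therefore symmetric, tracefree, and nonzero. By Case~2,
\begin{itemize}
\item if $\Lambda=0$ and $N_0\ne0$, the conclusions (B)(i) and (B)(ii) hold
on every non-flat Kasner solution of general relativity.
\end{itemize}

The exponent $1/3$ is exact for the waves considered, because (\ref{X}) also
gives the upper bound $|X(\tau)|\le\exp(Cn^{1/3}\tau)|X(0)|$. If we superpose
the waves of (B)(i), for integer $n$, with amplitudes $\exp(-n^{1/4})$, we
get smooth periodic data for which the linearized equations have no solution
bounded in any Sobolev space on any time interval.

Let us also state what has not been shown. For the nonlinear equations, our
negative result is the failure of Lipschitz dependence with any finite loss
of derivatives, a notion of ill-posedness also used in fluid dynamics
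\cite{GN}. We have not proved nonexistence for the nonlinear equations with
smooth data. Matter has not been included. Finally, Lagrangians with
vanishing critical parameters, among them the Einstein--Cartan theory and the
spin-0 models of \cite{HNZ}, lie outside the theorem.

\medskip
Well-posedness does not imply positivity of the energy. As we saw in Sec.~7,
the kinetic form of every regular Lagrangian is indefinite. What the theorem
settles is which nondegenerate versions of quadratic PG have a stable
classical evolution over short times: they are exactly those that obey
(\ref{cond}). For the degenerate versions, a corresponding classification
will have to take the nonlinear constraint effects of \cite{YN} into account.

\end{document}
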